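\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\e}{\varepsilon}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Sy}{\mathcal S}
\newcommand{\En}{\mathcal E}
\newcommand{\gen}{{\rm gen}}
\newcommand{\KB}{{\rm KB}}

\begin{document}

\title{On the equivalence of the models of nonlocal nonlinear optics.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for a weakly nonlocal response of width $\ell$ and frequency
$\omega\to\infty$, the general nonlocal model and the Kr\'olikowski--Bang model
give the same intensity if and only if $\omega\ell\to0$, and the same field if
and only if $\omega^3\ell^2\to0$. For $\ell$ of order $1/\omega$ we justify the
high frequency limit of both models to all orders, for beams of finite power in
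any dimension, under a pointwise stability condition. One unstable point is
enough to destroy the stability of this approximation.
\end{abstract}

\section{Introduction}

The envelope $E(z,x)$, $x\in\mathbb R^d$, of a linearly polarized paraxial beam
obeys
\begin{equation}\label{parax}
2i\omega E_z+\nabla^2E+\omega^2D^{(3)}=0 .
\end{equation}
For a medium with intensity law $N$ and response
$R_\ell(x)=\ell^{-d}R(x/\ell)$, two constitutive relations have been proposed:
\begin{equation}\label{models}
D^{(3)}_\gen=R_\ell*\big(N(|E|^2)E\big),\qquad
D^{(3)}_\KB=\big(R_\ell*N(|E|^2)\big)E .
\end{equation}
For the Kerr law, the second is the model of Kr\'olikowski and Bang~\cite{KB}.
Konopelchenko and Moro~\cite{KM} argued by Taylor expansion, for $d=1$, that the
first reduces to the second when the response is much narrower than the field.
They also derived formal high frequency equations for the phase, and pursued
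this in~\cite{MK}, where a response of width $1/\omega$ enters as a small
perturbation. Neither paper estimates the distance between solutions.

Rigorous high frequency limits are known for local media, with analytic
data~\cite{Ge} or, in the defocusing case, with Sobolev
data~\cite{Gr,AC,CR,BKZ}. For analytic data they are also known with nonlocal
terms of Davey--Stewartson type~\cite{CG}. We know of no such result for the
first relation in~(\ref{models}). When $\ell\sim1/\omega$, this relation changes
both the eikonal and the transport equations.

In section~\ref{s2} we derive these equations and define the stable states of a
beam. In section~\ref{s3} we prove that stable beams follow the high frequency
expansion to all orders (Theorem~\ref{t1}). The strategy is that of Chiron and
Rousset~\cite{CR}, the closest rigorous work. Their energy is tied to the local
equation, and our main step is to construct one for the nonlocal equations.
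Section~\ref{s4} shows that stability cannot be dropped (Theorem~\ref{t2}).

Section~\ref{s5} contains the main result (Theorem~\ref{t3}). For every nonzero
input beam and small $\omega\ell$, up to errors smaller than any power of
$1/\omega$,
\[
\sup_z\big\||E_\gen|^2-|E_\KB|^2\big\|_{L^2}\asymp\omega^2\ell^2,\qquad
\sup_z\|E_\gen-E_\KB\|_{L^2}\asymp\min(1,\omega^3\ell^2).
\]
In defocusing media this holds on any interval before breaking. In focusing media
it holds for analytic data over a short distance. Integrability of the limit is
discussed in section~\ref{s6}.

\section{The nonlocal equations and their geometrical optics.}\label{s2}

Throughout, $N$ is smooth, real and independent of $\omega$, and $N(0)=0$. The
response $R$ is real and even, $\int R=1$, all moments $\int|y|^j|R|\,dy$ are
finite, and $T=\int y\otimes y\,R\,dy$ is positive definite. The Fourier
transform $\hat R(\xi)=\int e^{-iy\cdot\xi}R\,dy$ may change sign, as it does for
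the parabolic response of~\cite{KM}. We write $\|\cdot\|$ for the $L^2$ norm and
$H^\infty=\bigcap_kH^k$. The input beam is
\begin{equation}\label{data}
E(0,x)=A^0(x)e^{i\omega S^0(x)},\qquad A^0,S^0\in H^\infty,\quad S^0\text{ real}.
\end{equation}
The amplitude may be complex and may vanish, so vortices are allowed.

The inequality $\|E(\cdot-\ell y)-E\|\le\ell|y|\|\nabla E\|$ gives
\[
\|D^{(3)}_\gen-D^{(3)}_\KB\|\le
\ell\,\|N(|E|^2)\|_\infty\|\nabla E\|\int|y||R|\,dy .
\]
This quantifies the approximation of~\cite{KM}, with no hypothesis on the width
of $N$. It concerns a given field, however, whereas we wish to compare solutions.

Set $\e=1/\omega$, $\lambda=\omega\ell$, $f=-N/2$ and $D=-i\nabla$. Both models
take the form
\begin{equation}\label{nls}
i\e E_z=-\tfrac{\e^2}2\nabla^2E+m(\e D)\big[E\;n(\e D)f(|E|^2)\big],
\end{equation}
with $(m,n)=(\hat R(\lambda\,\cdot),1)$ for the general model and
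$(m,n)=(1,\hat R(\lambda\,\cdot))$ for the other. For fixed $\e$ this equation is
locally well posed in $H^k$, $k>d/2$, and solutions continue while that norm is
bounded.

If $v=\nabla\varphi$, the operator $e^{-i\varphi/\e}m(\e D)e^{i\varphi/\e}$ of
the general model is
\begin{equation}\label{conj}
\mathcal M_\e[v]\psi(x)=\int R(y)\,\psi(x-\e\lambda y)
\exp\Big(-i\lambda y\cdot\!\int_0^1v(x-\theta\e\lambda y)\,d\theta\Big)dy .
\end{equation}
For the Kr\'olikowski--Bang model we put $\mathcal M_\e=1$. As in~\cite{Gr}, we
write $E=ae^{i\varphi/\e}$ with complex $a$. Equation~(\ref{nls}) holds if
\begin{equation}\label{full}
\begin{aligned}
&\varphi_z+\tfrac12|\nabla\varphi|^2+m(\nabla\varphi)f(|a|^2)=0,\\
&a_z+\nabla\varphi\cdot\nabla a+\tfrac12a\nabla^2\varphi
=\tfrac{i\e}2\nabla^2a+\frac{P_\e-P_0}{i\e},
\end{aligned}
\end{equation}
where $P_\e=\mathcal M_\e[\nabla\varphi]\big(a\,n(\e D)f(|a|^2)\big)$. On
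$H^\infty$ this system is smooth in $(\e,\lambda)$, also at $\e=0$, and it is
even in $\lambda$.

Insert $(a,\varphi)=\sum_{j\ge0}\e^j(A_j,S_j)$, and write $A=A_0$, $S=S_0$,
$I=|A|^2$, $v=\nabla S$. Below, $f,f'$ are taken at $I$, while $m$, its gradient
$m'$ and its Hessian $m''$ are taken at $v$. Differentiating~(\ref{conj}) at
$\e=0$, we find
\begin{equation}\label{lim}
\begin{aligned}
&S_z+\tfrac12|v|^2+mf=0,\\
&A_z+u\cdot\nabla A+A\,m'\cdot\nabla f+\tfrac12A\,Q:\nabla v=0,
\end{aligned}
\end{equation}
with $u=v+fm'$, $Q=1+fm''$ and initial data $(A^0,S^0)$. For $m=1$ these are the
equations of a local medium.

Suppose that $m>0$, and put
\[
b=A/\sqrt m,\qquad U=u+If'm',\qquad G=Q+\frac{If'}m\,m'\otimes m' .
\]
Then~(\ref{lim}) becomes
\begin{equation}\label{sym}
\begin{aligned}
&b_z+u\cdot\nabla b+mf'\,b\re(\bar b\,m'\cdot\nabla b)+\tfrac12b\,G:\nabla v=0,\\
&v_z+(U\cdot\nabla)v+2m^2f'\re(\bar b\nabla b)=0 .
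\end{aligned}
\end{equation}
If $f'>0$ and $G>0$, this system has the symmetrizer
$\operatorname{diag}(1,1,G/(4m^2f'))$, also where $b=0$. Its second equation is
the gradient of the eikonal equation plus
$\sum_kU_k(\partial_kv_j-\partial_jv_k)$. So the curl of $v$ solves a homogeneous
linear transport equation and remains zero, and $S$ is recovered by integration
in $z$. The same applies to the linearization of~(\ref{lim}) with sources, which,
with zero initial data, determines $(A_j,S_j)$ for $j\ge1$.

We may therefore use the standard theory of symmetric hyperbolic
systems~\cite{Ma}. There is a unique local $H^\infty$ solution. If it exists on
$[0,Z]$ for one $\lambda$, within a compact part of the region $f',m,G>0$, then
it does so for all nearby $\lambda$. All the $(A_j,S_j)$ then exist on $[0,Z]$
and are smooth in $(z,\lambda)$ with values in $H^\infty$.

Hyperbolicity does not control perturbations on the scale $\e$. To describe
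them, let $|a|^2=I$, $\xi\in\mathbb R^d$, and set
\[
m_\pm=m(v\pm\xi),\quad m_e=\tfrac12(m_++m_-),\quad m_o=\tfrac12(m_+-m_-),
\]
\[
g=f'n(\xi),\quad\kappa=Ig,\quad h(\xi)=v\cdot\xi+\tfrac12|\xi|^2+f\,(m_+-m).
\]
Write $h=q+h_o$, with $q$ even and $h_o$ odd in $\xi$. The sidebands $\pm\xi$ of
a plane wave are coupled by the matrix
\begin{equation}\label{M}
M=\begin{pmatrix}h(\xi)&0\\0&-h(-\xi)\end{pmatrix}
+g\begin{pmatrix}m_+a\\-m_-\bar a\end{pmatrix}\begin{pmatrix}\bar a&a\end{pmatrix}.
\end{equation}
Its trace is real, and its trace-free part $M_0$ satisfies $M_0^2=\Delta$, where
\begin{equation}\label{Delta}
\Delta=(q+\kappa m_e)^2-\kappa^2m_+m_- .
\end{equation}
We call the state $(I,v)$ \emph{stable} if
\begin{equation}\label{stable}
f'>0,\qquad m>0,\qquad G>0,\qquad\Delta>0\ \text{ for all }\xi\ne0,
\end{equation}
and \emph{unstable} if $\Delta<0$ for some $\xi$. For $m>0$ and small $\xi$,
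\[
\Delta=\tilde q\,\big(\tilde q+2\kappa\sqrt{m_+m_-}\big),\qquad
\tilde q=q+\kappa\big(m_e-\sqrt{m_+m_-}\big)=\tfrac12\xi\cdot G\xi+O(|\xi|^4),
\]
while $\Delta\sim|\xi|^4/4$ for large $\xi$. Hence stability is an open condition
on $(\lambda,I,v)$, $I\ge0$. Moreover, where $f',m>0$, a negative eigenvalue of
$G$ implies instability, so only marginal states there are neither stable nor
unstable. At $\lambda=0$ every state with $f'>0$ is stable.

\section{Stable beams and high frequency limit.}\label{s3}

Let $\Sy^k$ be the class of symbols $\sigma(x,\xi)$ all of whose derivatives are
$O(\langle\xi\rangle^k)$, uniformly in the parameters. Let
$\Op(\sigma)=\sigma(x,\e D)$, with $D$ acting first. We use the following
facts~\cite[Ch.~4]{Zw}, with remainders in the operator norm of $L^2$. If
$\sigma\in\Sy^0$, then $\Op(\sigma)$ is uniformly bounded and
$\Op(\sigma)^*=\Op(\sigma^*)+O(\e)$. If also $\sigma\ge c>0$, then
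$\re\Op(\sigma)\ge c/2$ for small $\e$. If $\sigma\in\Sy^k$ and
$\sigma'\in\Sy^{-k}$, then
\begin{equation}\label{comp}
\Op(\sigma)\Op(\sigma')=
\Op(\sigma\sigma'-i\e\,\partial_\xi\sigma\cdot\partial_x\sigma')+O(\e^2).
\end{equation}
The real part of the $L^2$ product is denoted by $(\cdot,\cdot)$.

Suppose that $(a,\varphi)$ and its $z$-derivative are bounded in $H^\infty$, and
that it solves~(\ref{full}) up to $O(\e^2)$. In this section and the next, all
symbols are evaluated at $I=|a|^2$, $v=\nabla\varphi$. For
$E=(a+w)e^{i\varphi/\e}$, the linearized equation is
\begin{equation}\label{lin}
i\e w_z=Hw+B\re(\bar aw),
\end{equation}
where
\[
Hw=\big(\varphi_z+\tfrac12(\e D+v)^2\big)w+\mathcal M_\e[v]\big(w\,n(\e D)f\big),
\qquad Br=2\mathcal M_\e[v]\big(a\,n(\e D)(f'r)\big).
\]
By~(\ref{conj}), the symbol of $\mathcal M_\e[v]$ lies in $m_++\e\Sy^0$. Hence
\begin{equation}\label{HB}
H=\Op(h+\e h_1),\qquad B=2a\Op(gm_+)+\e\Op(h_2),\qquad h_1,h_2\in\Sy^0 .
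\end{equation}
So $\Psi=(w,\bar w)$ solves $i\e\Psi_z=\Op(M)\Psi+F$ with $\|F\|\le C\e\|\Psi\|$.

Note that $M-v\cdot\xi-\frac12|\xi|^2\operatorname{diag}(1,-1)\in\Sy^0$. Thus,
for any forcing $F$ and any Hermitian symbol $\Sigma$ with
$\Sigma-1,\Sigma_z\in\Sy^{-2}$,
\begin{equation}\label{en}
\e\frac d{dz}(\Op(\Sigma)\Psi,\Psi)=
\big(-i\Op(\Sigma M-M^*\Sigma)\Psi,\Psi\big)+O\big(\e\|\Psi\|^2+\|F\|\|\Psi\|\big).
\end{equation}
For a scalar $\rho>0$ put $\Sigma_\rho=\frac12(1+M_0^*M_0/\rho)$. Then
$\Sigma_\rho M-M^*\Sigma_\rho=\frac12(1-\Delta/\rho)(M_0-M_0^*)$, and the
Cauchy--Schwarz inequality gives
\begin{equation}\label{Sigma}
\pm i(\Sigma_\rho M-M^*\Sigma_\rho)\le|\rho-\Delta|\,\rho^{-1/2}\,\Sigma_\rho .
\end{equation}

For the rest of this section, assume that for $\lambda=\lambda_*$
system~(\ref{lim}) has a solution in $C([0,Z];H^\infty)$ whose states are all
stable, including the state $(0,0)$ at infinity. Take $\lambda$ near $\lambda_*$
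and
\[
(a,\varphi)=(a_K,\varphi_K)=\sum_{j\le K}\e^j(A_j,S_j),\qquad K\ge1 .
\]
For small $\e$ its states lie in a compact set of stable states. We shall prove
that solutions of~(\ref{lin}) satisfy
\begin{equation}\label{key}
\|w(z)\|_*\le C\|w(z')\|_*,\qquad 0\le z'\le z\le Z,
\end{equation}
uniformly in $\e$ and $\lambda$, where
\[
\|w\|_*=|w|_\e+\|\re(\bar aw)\|,\qquad
|w|_\e=\|\e D\langle\e D\rangle^{-1}w\|+\e\|w\| .
\]
This is the norm of~\cite{CR}, truncated at high frequencies.

Call a function \emph{controlled} if its $L^2$ norm is $O(\|w\|_*)$. Write
$F_1\approx F_2$ if $\|F_1-F_2\|=O(\e\|w\|_*)$. On controlled functions,
operators with scalar symbols in $\Sy^0$ multiply like their symbols, up to
$\approx$. The function $w$ itself is not controlled, and for such functions we
use two rules:
\begin{itemize}
\item[(i)] If $\sigma\in\Sy^0$ vanishes at $\xi=0$, then
$\|\Op(\sigma)\psi\|\le C|\psi|_\e$.
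\item[(ii)] If $\partial_\xi\sigma$ or $\sigma'$ vanishes at $\xi=0$
in~(\ref{comp}), then
$\|(\Op(\sigma)\Op(\sigma')-\Op(\sigma\sigma'))\psi\|\le C\e|\psi|_\e$.
\end{itemize}
For (i), write $\sigma=\sum_j\sigma_j\xi_j/\langle\xi\rangle$ with
$\sigma_j\in\Sy^0$. Rule (ii) follows from (i) and~(\ref{comp}). Conjugation, and
multiplication by a function bounded with all its derivatives, are uniformly
bounded for $|\cdot|_\e$.

Let $0\le\chi\le1$ be smooth and even, equal to $1$ for $|\xi|\le\delta/2$ and to
$0$ for $|\xi|\ge\delta$. The small number $\delta$ is fixed below. Put
\[
w^\flat=\chi(\e D)w,\qquad w^\sharp=w-w^\flat,\qquad
\bar aw^\flat=r+is\quad(r,s\text{ real}).
\]
By (ii), $\chi(\e D)Hw\approx Hw^\flat$ and
\begin{equation}\label{loc}
r+is\approx\chi(\e D)(\bar aw).
\end{equation}
So $r$ is controlled, and $w^\flat$ and $w^\sharp$ both solve~(\ref{lin}) up to
$\approx$.

The part $w^\sharp$ is controlled, by (i). Take
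$\Sigma=1+\theta(\xi)(\Sigma_\Delta-1)$, where $0\le\theta\le1$ is smooth,
vanishes near $0$ and equals $1$ for $|\xi|\ge\delta/2$. By stability,
$\Delta\ge c\langle\xi\rangle^4$ on the support of $\theta$. Also
$M_0^*M_0-\Delta\in\Sy^2$. Hence $\Sigma-1,\Sigma_z\in\Sy^{-2}$ and
$\Sigma\ge\frac12$. By~(\ref{Sigma}), $\Sigma M-M^*\Sigma$ vanishes on the
spectrum of $\Psi^\sharp=(w^\sharp,\overline{w^\sharp})$. So~(\ref{en}) shows that
$\En^\sharp=(\Op(\Sigma)\Psi^\sharp,\Psi^\sharp)$ satisfies
\begin{equation}\label{high}
\En^\sharp\asymp\|w^\sharp\|^2,\qquad|\En^\sharp_z|\le C\|w\|_*^2 .
\end{equation}

We turn to $w^\flat$. Here $\Sigma_\Delta$ is singular, because $\Delta=0$ at
$\xi=0$. Fix $\delta_0$ such that $m_e\ge c>0$ for $|\xi|\le2\delta_0$, and let
$\delta<\delta_0$. Let $\zeta(\xi)$ be smooth, odd and compactly supported, with
$|\zeta|\le2\delta_0$ and $\zeta=\xi$ for $|\xi|\le\delta_0$. By~(\ref{loc}), we
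may replace $\xi$ by $\zeta(\xi)$ in the symbols of the equation for $w^\flat$.
We do so, and denote symbols and their operators by the same letters. Set
\[
\eta=-ih_o,\quad\mu=-im_o,\quad X_j=i\zeta_j,\quad p=q+2\kappa m_e,\quad
q=\sum_{j,k}q_{jk}\zeta_j\zeta_k,
\]
with $q_{jk}=q_{kj}$ real and even, and $q_{jk}=\frac12Q_{jk}$ at $\xi=0$. All
these symbols are in $\Sy^0$, and their operators preserve real functions. Up to
$O(\e)$, the operators $\eta,\mu,X_j$ are skew and $p,q,q_{jk},g,\kappa,m_e$ are
symmetric.

Let $c_1(z,x)$ be the value of $h_1$ at $\xi=0$, where $h=0$ and
$\partial_\xi h=u$. From~(\ref{HB}), (i), and the equation $i\e a_z=Ha+O(\e^2)$,
we obtain
\[
\e w^\flat_z\approx-ihw^\flat-i\e c_1w^\flat-2ia\,gm_+r,\qquad
\e a_z=-\e u\cdot\nabla a-i\e c_1a+O_{L^\infty}(\e^2).
\]
By~(\ref{comp}) and (i),
$h(\bar aw^\flat)\approx\bar a\,hw^\flat-i\e(u\cdot\nabla\bar a)w^\flat$. The
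terms $\e(u\cdot\nabla\bar a)w^\flat$ therefore cancel in the derivative of
$\bar aw^\flat$, leaving
\[
\e(r+is)_z\approx(\eta-iq+2\e\im c_1)(r+is)+2\kappa(\mu-im_e)r .
\]
Introduce the controlled functions $W_j=X_jw^\flat=\e\partial_jw^\flat$ and
$t=\mu s$. The function $qs$ is controlled too. By (i) and (ii),
\begin{equation}\label{red}
\begin{aligned}
\e\partial_zW_j&\approx-ihW_j+2a\,g(\mu-im_e)X_jr,\\
\e r_z&\approx(\eta+2\kappa\mu)r+qs,\\
\e t_z&\approx\eta t-p\mu r .
\end{aligned}
\end{equation}
With $\beta=g/m_e$ and $\gamma=2gm_e+\beta m_o^2$, define
\begin{equation}\label{energy}
\En^\flat=\sum_{j,k}(q_{jk}W_j,W_k)+(\gamma r,r)+2(gr,t)+(\beta t,t).
\end{equation}

We differentiate the four terms by means of~(\ref{red}), writing $\simeq$ for
equality up to $O(\e\|w\|_*^2)$. Derivatives of the symbols are negligible, as
are quadratic forms of skew operators on controlled functions. By (ii),
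$\bar a\,qw^\flat\approx qr+iqs$. Thus
\begin{align*}
\e\partial_z\sum(q_{jk}W_j,W_k)&\simeq4\big(qr+iqs,\,g(\mu-im_e)r\big)
\simeq-4(gm_er,qs),\\
\e\partial_z(\gamma r,r)&\simeq2(\gamma r,qs),\\
2\e\partial_z(gr,t)&\simeq-4(g\kappa r,\mu t)+2(g\,qs,t),\\
\e\partial_z(\beta t,t)&\simeq2(\beta p\,r,\mu t).
\end{align*}
By (ii), $(g\,qs,t)\simeq\sum(gq_{jk}X_js,\mu X_ks)$. This is $\simeq0$, because
$q_{jk}=q_{kj}$ and $\mu$ is skew. Next, $\beta p-2g\kappa=\beta q$, and (ii)
gives $q(\mu t)\approx-m_o^2(qs)$. So the last two lines add up to
$-2(\beta m_o^2r,qs)$. By the choice of $\gamma$, the total vanishes:
\begin{equation}\label{low}
|\En^\flat_z|\le C\|w\|_*^2 .
\end{equation}

It remains to bound $\En^\flat$ from below. Put $Y^2=\|W\|^2+\|r\|^2$. In this
paragraph $c$ and $C$ do not depend on $\delta$. By~(\ref{loc}), the functions
$W_j,r,t$ have spectrum in $|\xi|\le\delta$, up to errors of norm
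$C_\delta\e\|w\|$. We may thus freeze the symbols in~(\ref{energy}) at $\xi=0$.
Also $\bar aW_j=X_j(r+is)+O(\e\|w\|)$, and $m_o=m'\cdot\xi+O(|\xi|^3)$. It
follows that
\[
\|\re(\bar aW)\|+\|t+\im(\bar a\,m'\cdot W)\|\le C\delta Y+C_\delta\e\|w\| ,
\]
which allows us to replace $t^2$ by $I|m'\cdot W|^2$. Up to an error
$C\delta Y^2+C_\delta\e^2\|w\|^2$, therefore, $\En^\flat$ equals
\[
\int\Big[\tfrac12\sum Q_{jk}\re(W_j\bar W_k)
+f'\Big(2mr^2+2rt+\frac{t^2}m\Big)\Big]dx,
\]
and, after completing the square, it equals
\[
\int\Big[\tfrac12\sum G_{jk}\re(W_j\bar W_k)+2mf'\Big(r+\frac t{2m}\Big)^2\Big]dx .
\]
By~(\ref{stable}), we can now fix $\delta$ so small that
$\En^\flat\ge cY^2-C_\delta\e^2\|w\|^2$.

Finally, $H-H^*=O(\e)$, so~(\ref{lin}) gives
$|\partial_z(\e^2\|w\|^2)|\le C\|w\|_*^2$. For large $C_1$, the quantity
$\En=\En^\flat+\En^\sharp+C_1\e^2\|w\|^2$ is equivalent to $\|w\|_*^2$.
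By~(\ref{high}) and~(\ref{low}), $|\En_z|\le C\En$. This proves~(\ref{key}).

We pass to the nonlinear equation. Since $\e\|w\|\le\|w\|_*\le C\|w\|$, the
linearization of~(\ref{nls}) at $E_K=a_Ke^{i\varphi_K/\e}$ has a propagator of
norm $O(1/\e)$ on $L^2$. This linearization reads
$i\e\psi_z=-\frac{\e^2}2\nabla^2\psi+\mathcal V\psi$, where
\[
\|[\partial^\alpha,\mathcal V]\psi\|\le C\e^{-|\alpha|}\|\psi\|_{H^{|\alpha|-1}} .
\]
By Duhamel's formula and induction on $k$, the norm of the propagator on $H^k$ is
bounded by a power of $1/\e$ independent of $K$. Fix an integer $k>d/2$ and let
$e_K(z)=\sup_{[0,z]}\|E-E_K\|_{H^k}$. The residual of $E_K$ is $O(\e^{K+1-k})$ in
$H^k$, and the remaining nonlinear terms are quadratic. So there is an exponent
$\nu_k$, independent of $K$, such that
\[
e_K(z)\le C_K\e^{-\nu_k}\big(e_K(0)+\e^K+e_K(z)^2\big)
\qquad\text{while }e_K(z)\le1 .
\]
If $K>2\nu_k$ and $e_K(0)=O(\e^K)$, continuity shows that $E$ exists on $[0,Z]$
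and that $e_K(Z)=O(\e^{K-\nu_k})$. Apply this with an order $K'$ much larger than
$K$, and note that $E_{K'}-E_K=O(\e^K)$ in $L^2\cap L^\infty$. We have proved the
following.

\begin{theorem}\label{t1}
Consider either model. Suppose that for $\lambda=\lambda_*$ system~(\ref{lim})
has a solution in $C([0,Z];H^\infty)$ whose states, including $(0,0)$, are
stable. Then for every $K\ge1$ and small $\e$, the solution of
(\ref{parax}),~(\ref{data}) exists on $[0,Z]$, and
\[
\sup_{[0,Z]}\|E-a_Ke^{i\varphi_K/\e}\|_{L^2\cap L^\infty}\le C_K\e^K,
\]
uniformly for $\lambda$ in a neighbourhood of $\lambda_*$ independent of $K$. In
particular $|E|^2=I+O(\e)$. The same holds if the input is changed by
$O(\e^{K'})$ in $H^k$, where $k>d/2$ is an integer and $K'=K'(K,k)$ is large.
\end{theorem}

\section{Unstable beams.}\label{s4}

Now fix $\lambda$ and suppose that the input beam has an unstable state at some
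point. No sign is imposed on $f'$ or $m$. We place a small wave packet at the
most unstable point, a familiar device in the study of high frequency
instabilities (compare~\cite{LT}).

At $z=0$ let $\Gamma^2=\sup_{x,\xi}(-\Delta)$, $\Gamma>0$. By~(\ref{Delta}),
$-\Delta\le CI^2$, and $\Delta>0$ for large $\xi$. So the supremum is attained at
some $(x_0,\xi_0)$, and $\xi_0\ne0$. Put $y=(x-x_0)/\e$ and $\tau=z/\e$, and let
$\|\cdot\|_k$ be the $H^k$ norm in $y$, with $k>d/2$. Given $K\ge1$ and
$0<\alpha<1$, set
\[
\tau_\e=\frac{K-\alpha/2}\Gamma\log\frac1\e,\qquad\delta=\frac{\alpha\Gamma}{20K},
\]
so that $\e^Ke^{\Gamma\tau_\e}=\e^{\alpha/2}$ and
$e^{\delta\tau_\e}\le\e^{-\alpha/20}$. Let $(a,\varphi)$ be the Taylor polynomial
in $z$ of the formal solution of~(\ref{full}). If its degree is high enough, its
residual is $O(\e^{2K})$ for $\tau\le\tau_\e$, both in $H^\infty$ and in
$\|\cdot\|_k$.

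Take $\rho=(\Delta^2+\delta^4)^{1/2}$ in~(\ref{Sigma}). The factor
$|\rho-\Delta|\rho^{-1/2}$ is at most $\delta$ where $\Delta\ge0$, and at most
$2\sqrt\rho\le2(\Gamma+\delta)+o(1)$ elsewhere. Apply~(\ref{en}) with
$\Sigma=\Sigma_\rho$ to $\Psi=\langle\e D\rangle^k(w,\bar w)$, for which again
$\|F\|\le C\e\|\Psi\|$. For small $\e$, it shows that solutions of~(\ref{lin})
satisfy
\begin{equation}\label{upper}
\|w(\tau)\|_k\le Ce^{(\Gamma+2\delta)(\tau-\tau')}\|w(\tau')\|_k,
\qquad0\le\tau'\le\tau\le\tau_\e .
\end{equation}

Freeze $M$ at $z=0$, $x=x_0$. On a small ball around $\xi_0$, disjoint from its
reflection, $M$ has a simple eigenvalue $\Omega(\xi)$ with
$\Gamma-\delta\le\im\Omega\le\Gamma$, and a smooth eigenvector $\mathbf e(\xi)$.
For a nonzero smooth $\phi$ supported in this ball, put
\[
(\psi_1,\psi_2)=\int e^{iy\cdot\xi-i\Omega\tau}\mathbf e\,\phi\,d\xi,\qquad
w_0=\psi_1+\bar\psi_2,\qquad r_0=\re\big(\overline{A^0(x_0)}\,w_0\big).
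\]
Then $w_0$ solves the frozen equation, and
$\|\langle y\rangle^jw_0\|_j\le C_je^{(\Gamma+\delta)\tau}$ for all $j$. Moreover
$\bar a\,\mathbf e_1+a\,\mathbf e_2\ne0$, since otherwise $\Omega$ would be real
by~(\ref{M}). Plancherel's theorem gives
$\|r_0\|_{L^2_y}\ge ce^{(\Gamma-\delta)\tau}$, and so
\[
\|r_0\|_\infty\ge\|r_0\|_{L^2_y}^2/\|r_0\|_{L^1_y}\ge ce^{(\Gamma-3\delta)\tau}.
\]

Let $E=(a+w)e^{i\varphi/\e}$ be the exact solution with $w(0)=\e^Kw_0(0)$. The
true symbol differs from the frozen one by $z=\e\tau$ and $x-x_0=\e y$ times
symbols in $\Sy^1$. So $w_0$ solves~(\ref{lin}) up to
$O(\e(1+\tau)e^{(\Gamma+\delta)\tau})$ in $\|\cdot\|_k$. The nonlinear terms are
$O(\|w\|_k^2)$. By~(\ref{upper}), Duhamel's formula and continuity, $w$ exists up
to $\tau_\e$, with $\|w\|_k\le C\e^Ke^{(\Gamma+2\delta)\tau}$ and
\[
\|w-\e^Kw_0\|_k\le C\e^{K+1}e^{(\Gamma+2\delta)\tau}
+C\e^{2K}e^{2(\Gamma+2\delta)\tau}\le C\e^{0.8\alpha}.
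\]
At $\tau=\tau_\e$ this gives $|E|^2-|A^0|^2=2\e^Kr_0+O(\e^{0.8\alpha})$
uniformly, whereas $\|\e^Kr_0\|_\infty\ge c\,\e^{0.65\alpha}$. The initial
perturbation is $O(\e^{K-k})$ in $H^k_x$, and $K$ is arbitrary. Hence we have the
following.

\begin{theorem}\label{t2}
Consider either model with $\lambda$ fixed, and suppose that the
input~(\ref{data}) has an unstable state at one point. For all $K$, $k$ and
$0<\alpha<1$, there are perturbations of the input of size $O(\e^K)$ in $H^k$,
and distances $z_\e=O(\e\log(1/\e))$, such that for small $\e$
\[
\big\||E(z_\e)|^2-|A^0|^2\big\|_\infty\ge\e^\alpha .
\]
\end{theorem}

The conclusion of Theorem~\ref{t1} would bound this quantity by
$O(\e\log(1/\e))$, so it fails for such beams.

For instance, let $f'>0$. In the Kr\'olikowski--Bang model, $G=1$ and
$\Delta=\frac14|\xi|^4+If'\hat R(\lambda\xi)|\xi|^2$, which is the dispersion
relation found in~\cite{MI}. If $\hat R\ge0$, as for a Gaussian response, all
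states are stable for all $\lambda$. In the general model, $G=1-\lambda^2fT$ at
$v=0$. A collimated beam ($S^0=0$) is thus unstable, whatever the response, as
soon as $\lambda^2f(\max|A^0|^2)\,T$ has an eigenvalue greater than $1$. In the
same defocusing medium, one model can therefore fall under Theorem~\ref{t1} and
the other under Theorem~\ref{t2}.

\section{Weak nonlocality and equivalence of the models.}\label{s5}

We now compare the two solutions with the same input~(\ref{data}), for small
$\lambda$. Let $\mathcal X_\varrho$ be the space with norm
$\|e^{\varrho|\xi|}\hat\psi\|_{L^1\cap L^2}$. We assume that $A^0\not\equiv0$ and
that one of the following holds.
\begin{itemize}
\item[(a)] $N'<0$ on $[0,\infty)$, and $Z>0$ is any distance such
that~(\ref{lim}) with $m=1$ has a solution in $C([0,Z];H^\infty)$.
\item[(b)] $N$ is entire and $N'\ne0$ on $[0,\infty)$;
$\int e^{c|y|}|R|\,dy<\infty$ for all $c$; $A^0,S^0\in\mathcal X_\varrho$ for some
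$\varrho>0$; and $Z>0$ is small enough.
\end{itemize}
Case (b) includes Gaussian beams in a focusing Kerr medium with a Gaussian or
parabolic response.

In case (a) all states are stable at $\lambda_*=0$. Theorem~\ref{t1} then gives
$E=ae^{i\varphi/\e}+O(\e^K)$ for each model, with $(a,\varphi)=(a_K,\varphi_K)$.

In case (b) we solve~(\ref{full}) exactly, in the spirit of~\cite{Ge,CG}. The
spaces $\mathcal X_\varrho$ are algebras. Translations, conjugation and the
Schr\"odinger group act on them isometrically, and $\nabla$ maps
$\mathcal X_{\varrho'}$ to $\mathcal X_{\varrho''}$ with norm at most
$C/(\varrho'-\varrho'')$. Take $(a,v)$ as unknowns and remove $i\e\nabla^2a/2$ by
means of the group. Write
$(P_\e-P_0)/\e=\int_0^1(\partial_\e P)_{\theta\e}\,d\theta$. By~(\ref{conj}),
each term of the system is then linear in first derivatives of translates of
$a,\bar a,v$, with coefficients that are entire functions of such translates and
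their averages. The exponential moments make the integrals in $y$ converge. So on
bounded sets the right side is Lipschitz from $\mathcal X_{\varrho'}$ to
$\mathcal X_{\varrho''}$, with constant $C/(\varrho'-\varrho'')$, uniformly for
$|\e|,|\lambda|\le1$.

Under this condition, the abstract Cauchy--Kovalevskaya theorem~\cite{Ni} gives a
unique solution on a fixed interval $[0,Z]$, bounded in a space of smaller
radius. The right side is smooth in $(\e,\lambda)$, with arbitrarily small loss
of radius, and the difference quotients of the solution in these parameters
solve linear equations of the same type. After finitely many reductions of $Z$
and of the radius, the solution is therefore $C^3$ in $(\e,\lambda)$.

In both cases, then, $(a,\varphi)$ is a $C^3$ function of $(\e,\lambda)$ with
values in $C^1([0,Z];H^k)$, for every $k$. It is even in $\lambda$, it
solves~(\ref{lim}) at $\e=0$, and it is the same for both models at $\lambda=0$.
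Taylor's formula gives, in these spaces,
\begin{equation}\label{diff}
\begin{gathered}
a_\gen-a_\KB=O(\lambda^2),\qquad
|a_\gen|^2-|a_\KB|^2=\lambda^2\big(J+O(\e+\lambda)\big),\\
\varphi_\gen-\varphi_\KB=\lambda^2\Phi^{\e,\lambda},\qquad
\Phi^{\e,\lambda}=\Phi+O(\e+\lambda).
\end{gathered}
\end{equation}
Here $J$ and $\Phi$ are the coefficients of $\lambda^2$ in $I$ and $S$ for the
general model. In case (a), only the terms carrying a factor $\e$ depend on $K$.

For the lower bounds we must show that $J$ and $\Phi$ are nontrivial for every
beam. Where $I>0$ we have $f\ne0$, and~(\ref{lim}) gives
\[
I_z+\dv(Iv)+f^{-1}\dv(If^2m')=0 .
\]
Since $m=1-\frac12\lambda^2v\cdot Tv+O(\lambda^4)$, we obtain
\begin{equation}\label{var}
\begin{aligned}
\Phi_z+v\cdot\nabla\Phi+f'J&=\tfrac12f\,v\cdot Tv,\\
J_z+\dv(Jv+I\nabla\Phi)&=f^{-1}\dv(If^2Tv),
\end{aligned}
\end{equation}
with zero initial data and with $(I,v)$ taken at $\lambda=0$. Put $I^0=|A^0|^2$,
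$f_0=f(I^0)$, $v^0=\nabla S^0$ and $\mathcal O=\{I^0>0\}$.

Suppose first that $v^0\not\equiv0$ on $\mathcal O$. At $z=0$, the function
$\Phi_z=\frac12f_0v^0\cdot Tv^0$ is nonzero somewhere in $\mathcal O$. Also
\[
\int S^0f_0J_z\,dx=-\int I^0f_0^2\,v^0\cdot Tv^0\,dx<0,
\]
so $J\not\equiv0$.

Suppose instead that $v^0=0$ on $\mathcal O$. Then $v=-z\nabla f_0+O(z^2)$ there.
Let $\Theta=\dv(I^0f_0^2T\nabla f_0)$, which vanishes outside $\mathcal O$. On
$\mathcal O$, equations~(\ref{var}) give
\[
J=-\frac{z^2}2\frac\Theta{f_0}+O(z^3),\qquad
\Phi_z=\frac{z^2}2\Big[f_0\nabla f_0\cdot T\nabla f_0
+\frac{f'(I^0)}{f_0}\Theta\Big]+O(z^3).
\]
The function $f_0$ is nonzero and tends to zero at infinity, so
$f_0\nabla f_0\not\equiv0$. Hence
$\int f_0\Theta=-\int I^0f_0^2\nabla f_0\cdot T\nabla f_0<0$, and $J\not\equiv0$.
Multiply the bracket by $f_0/f'(I^0)$ and integrate. Since $\int\Theta=0$, the
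result is
\[
\int\frac{f_0^2}{f'(I^0)}\,\nabla f_0\cdot T\nabla f_0\,dx\ne0 .
\]
So the bracket is nonzero somewhere in $\mathcal O$.

In either situation $J\not\equiv0$, and there is a box in
$[0,Z]\times\mathbb R^d$ on which $I$ and $|\Phi_z|$ are bounded below by a
positive constant. By~(\ref{diff}), the first fact determines the size of the
difference of the intensities.

For the fields, put $\Lambda=\lambda^2/\e=\omega^3\ell^2$. By~(\ref{diff}),
\begin{equation}\label{phase}
E_\gen=e^{i\Lambda\Phi^{\e,\lambda}}E_\KB+O(\lambda^2+\e^K)\quad\text{in }L^2 .
\end{equation}
Since $\lambda^2\le\max(\e,\lambda^2)\min(1,\Lambda)$, the error $O(\lambda^2)$ is
negligible compared with $\min(1,\Lambda)$. The upper bound follows at once. For
the lower bound, integrate $|a_\KB|^2|e^{i\Lambda\Phi^{\e,\lambda}}-1|^2$ over
the box. At fixed $x$ we may use $\Phi^{\e,\lambda}$ as a variable in place of
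$z$. It runs over an interval of length $l\ge c$, and over any such interval
\[
\int|e^{i\Lambda y}-1|^2dy\ge2l-\frac4\Lambda\Big|\sin\frac{\Lambda l}2\Big|
\ge c'\min(1,\Lambda^2).
\]
This bounds the mean in $z$ of the squared $L^2$ norm from below, and hence its
supremum. We have reached the main result.

\begin{theorem}\label{t3}
Let $A^0\not\equiv0$, and assume (a) or (b). There are $\lambda_0,c,C>0$ such
that, for every $K$, all $\omega\ge\omega_K$ and all $\ell\le\lambda_0/\omega$,
both solutions exist on $[0,Z]$ and
\begin{gather*}
c\,\omega^2\ell^2-\omega^{-K}\le\sup_{[0,Z]}\big\||E_\gen|^2-|E_\KB|^2\big\|
\le C\omega^2\ell^2+\omega^{-K},\\
c\min(1,\omega^3\ell^2)-\omega^{-K}\le\sup_{[0,Z]}\|E_\gen-E_\KB\|
\le C\min(1,\omega^3\ell^2)+\omega^{-K}.
\end{gather*}
In this range, as $\omega\to\infty$, the intensities agree if and only if
$\omega\ell\to0$, and the fields agree if and only if $\omega^3\ell^2\to0$. If
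$\omega^3\ell^2\to\Lambda<\infty$, then $E_\gen-e^{i\Lambda\Phi}E_\KB\to0$ in
$C([0,Z];L^2)$, with $\Phi$ given by~(\ref{var}).
\end{theorem}

The field varies on the scale $1/\omega$. If this scale is taken as its width,
the narrowness condition of~\cite{KM} reads $\omega\ell\to0$. That condition is
thus exact for intensities, but insufficient for fields.

For instance, the phase equations of~\cite{KM} for even responses correspond to
$\ell=\omega^{-1-\nu}$, where $2\nu$ is the exponent of the dispersion law. With
this width, and without the dispersive correction to $N$, the intensities agree
for all $\nu>0$. The fields agree exactly when $2\nu>1$. At the Debye value
$2\nu=1$ they differ by the factor $e^{i\Phi}$. In the whole Cole--Cole range
$0<2\nu<1$ their distance stays of order one.

\section{Integrability in $1+1$ dimensions.}\label{s6}

For $d=1$, the classical hodograph method~\cite{Wh} linearizes the limit
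system~(\ref{lim}) for every response, intensity law and $\lambda$, wherever
$m>0$ and $f'\ne0$. No compatibility condition is needed.

The first equation of~(\ref{sym}) gives $(I/m)_z+(Iu/m)_x=0$. Put
$\vartheta=-S_z$, so that $f=(\vartheta-v^2/2)/m$. Let $\Pi$ be a primitive of
the inverse function of $f$, and set
\[
L(\vartheta,v)=\Pi\Big(\frac{\vartheta-v^2/2}{m(v)}\Big).
\]
Then $L_\vartheta=I/m$ and $L_v=-Iu/m$, so the conservation law is
$(L_\vartheta)_z=(L_v)_x$. Where $(v,\vartheta)$ are local coordinates, the
Legendre transform $\Xi=xv-z\vartheta-S$ turns it into the linear equation
\[
L_{\vartheta\vartheta}\,\Xi_{vv}-2L_{\vartheta v}\,\Xi_{v\vartheta}
+L_{vv}\,\Xi_{\vartheta\vartheta}=0 ,
\]
and the solution is given implicitly by $x=\Xi_v$, $z=-\Xi_\vartheta$. For stable
beams, Theorem~\ref{t1} shows that the intensity obtained in this way is that of
the full nonlocal equation, up to $O(1/\omega)$.

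\end{document}
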